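\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact cutoff exponent of static avalanches in a random pinning landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of a $d$-dimensional elastic interface, pinned by disorder and pulled by a spring, advances by static avalanches. Functional renormalization predicts that their size distribution decays as $\exp[-{\rm const}\,(S/S_m)^\delta]$, with $\delta>1$ below four dimensions. We prove that $\delta=1$ for random-field disorder in $d=1,2,3$. The fraction of the motion carried by avalanches larger than $sS_m$ has a logarithm of order $-[s+s^3/(mL)^{2d}]$ at large $s$, uniformly in the spring constant $m^2$ and the system size $L$. An analogous law holds for all fractional Brownian potentials. An exponential upper bound holds for every class of disorder in every dimension $d\ge1$.
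\end{abstract}

\maketitle

Domain walls, contact lines and vortex lattices respond to slow driving by avalanches, whose sizes $S$ follow a power law up to a scale $S_m$ \cite{review}. The form of the cutoff decides how likely the largest events are. For equilibrium, or static, avalanches of an elastic interface, the reference result is due to Le Doussal, Middleton and Wiese \cite{LMW}. With the functional renormalization group in $d=4-\epsilon$ they found, for $s=S/S_m$,
\begin{equation}\label{oneloop}
P(S)\propto s^{-\tau}e^{\,b_1\sqrt s-b_2s^\delta},\qquad
\delta=1+\frac{\epsilon-\zeta}{12},
\end{equation}
to first order in $\epsilon$, where $\zeta$ is the roughness exponent \cite{note}. This form was derived in detail in \cite{LW09,LW12}, extended to depinning \cite{LW13}, and compared with simulations \cite{LMW,Rosso}. In $d=0$ the random-field problem is solvable and has $\delta=3$ \cite{Groeneboom,FM}. Together with the mean-field value $\delta=1$, this suggests an exponent that grows steadily as $d$ is lowered. Rigorous work has since controlled the height and energy fluctuations of such interfaces \cite{DEHP,DEP,OPW}. To our knowledge it has not addressed the tail of $P(S)$.

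In this Letter we determine $\delta$ without any expansion, and find that it stays equal to $1$ in $d=1,2,3$. We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with real heights $u_x$ and energy
\begin{align}\label{H}
\cH[u;\phi]={}&\frac12\sum_{\langle xy\rangle}(u_x-u_y)^2\nonumber\\
&+\sum_x\Big[V_x(u_x)+\frac{m^2}{2}u_x^2-\phi_xu_x\Big],
\end{align}
where $0<m\le1$. A spring at position $w$ is the uniform force $\phi=m^2w$. Nonuniform forces will serve as a tool. The $V_x$ are independent copies of a continuous process with stationary increments, with $V_x(0)=0$ and $V_x(u)=o(u^2)$ at infinity. This covers random-bond (RB), random-periodic (RP) and random-field (RF) disorder. We call the disorder \emph{self-affine} if it is centered Gaussian with $\E[V_x(u)-V_x(u')]^2=|u-u'|^{2H}$, $0<H<1$. We then set
\begin{equation}
\gamma=4-2H,\qquad \zeta=(4-d)/\gamma .
\end{equation}
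RF disorder is the Brownian case $H=1/2$, $\gamma=3$. Its strength has been absorbed in the unit of $u$.

At each $w$ there are a highest and a lowest ground state $u^\pm(w)$. They differ at a countable set of positions $w_i$, where an avalanche of size $S_i=\sum_x(u_x^+-u_x^-)$ occurs. Let $\rho(S)\,dS$ be the mean number of avalanches per unit $w$, and define
\begin{align}
\Pi(S)&=L^{-d}\int_{S'>S}S'\rho(S')\,dS',\nonumber\\
M_n&=L^{-d}\int S^n\rho(S)\,dS .
\end{align}
Thus $\Pi(S)$ is the fraction of the motion carried by avalanches larger than $S$. One has $M_n/M_1=\langle S^n\rangle/\langle S\rangle$, and $S_m=M_2/2M_1$.

Let $\ell$ be the power of two with $1\le m\ell<2$. We take $L/\ell$ to be an integer larger than a constant, and cut the lattice into $\cN=(L/\ell)^d$ \emph{blocks} $B$ of side $\ell$. The distance $|B-B'|$ is the maximum norm in units of $\ell$. Let $B^+$ be the cube of side $K_0\ell$ concentric with $B$, where the odd number $K_0(d)$ is fixed below. Let $Y$ be the maximum of $|u_x|$ over $x\in B$ and over the ground states in $B^+$ with zero force and zero boundary values. We measure heights and sizes in units $h$ and $S_*$ such that
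\begin{equation}\label{hdef}
\E\,e^{Y/h}\le2,\qquad S_*=h\ell^d .
\end{equation}
A finite $h$ exists for the usual Gaussian disorder of all three classes, because $\frac{m^2}{4}\sum u_x^2\le\sum_x\sup_z[-V_x(z)-\frac{m^2}{4}z^2]$. For self-affine disorder in $d\le3$ we will see that $h$ can be taken to be a constant times $\ell^\zeta$, and we do so. Constants $c,C>0$ may change from line to line. Unless stated otherwise they depend only on $d$, and on $H$ in the self-affine case.

Our main results are the following.

\textbf{Theorem 1.} \emph{For any $d\ge1$, any disorder as above, and any $h$ obeying (\ref{hdef}),}
\begin{equation}\label{thm1}
M_n\le n!\,(CS_*)^{n-1},\qquad \Pi(sS_*)\le4e^{-cs}.
\end{equation}

\textbf{Theorem 2.} \emph{For self-affine disorder in $d=1,2,3$ and all $s\ge0$,}
\begin{gather}\label{thm2}
c\,e^{-C\Phi(s)}\le\Pi(sS_*)\le C\,e^{-c\Phi(s)},\\
\Phi(s)=s+s^\gamma/\cN^{\gamma-1}.\nonumber
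\end{gather}

By (\ref{thm2}), both $S_m$ and $S_*$ are of order $m^{-d-\zeta}$. The constants do not depend on $m$ or $L$, so the bounds survive in any scaling limit $m\to0$, $mL\to\infty$, where they give
\begin{equation}
\delta=1 .
\end{equation}
For RF disorder, Eq.~(\ref{oneloop}) gives instead $19/18$, $10/9$ and $7/6$ in $d=3,2,1$. The generating function $\sum_{n\ge2}\lambda^nM_n/n!$ would be entire if $\delta>1$. In fact, as $L\to\infty$, it stays finite for $0<\lambda<c/S_m$ and diverges for $\lambda>C/S_m$. The cubic tail of $d=0$ reappears only as a finite-size effect, for $s\gtrsim(mL)^d$.

The form of $\Phi$ is easy to interpret. Displacing $N$ blocks by $th$ gives $s=Nt$, at a cost $Nt^\gamma$ in log-probability. It is cheapest to keep $t$ of order one until the blocks run out. Two things must be proved. Distant blocks must seldom jump together, although there are many ways to choose them. And $N$ nearby blocks must jump at \emph{exactly} the same $w$ with probability at least $e^{-CN}$.

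We use two standard properties of (\ref{H}). The first is order preservation \cite{Topkis}. With $\vee,\wedge$ the sitewise maximum and minimum,
\begin{equation}\label{sub}
\cH[u\vee u']+\cH[u\wedge u']\le\cH[u]+\cH[u'] .
\end{equation}
Hence the highest and lowest ground states are nondecreasing in the force and in the boundary values. If moreover the force increases strictly at every site, all old ground states lie below all new ones. The restriction of a ground state to a cube is a ground state for its own boundary values.

The second is the statistical tilt symmetry (STS) \cite{STS}. Let $G=(-\nabla^2+m^2)^{-1}$, and let $G_Q$ be its Dirichlet version in a cube $Q$. The function $\psi_Q=1-m^2G_Q1$ solves $(-\nabla^2+m^2)\psi_Q=0$ with boundary value $1$. Comparison with a sum of hyperbolic cosines gives
\begin{equation}\label{psi}
0\le\psi_Q(x)\le Ce^{-c\,{\rm dist}(x,Q^c)/\ell}.
\end{equation}
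We fix $K_0$ so that $\psi_{B^+}\le1/4$ on $B$. For a force $\phi$ and a constant boundary value $b$, completing the square shows that the ground states in $Q$ have the law of
\begin{equation}\label{sts}
b\,\psi_Q+G_Q\phi+u^Q ,
\end{equation}
where $u^Q$ refers to $b=\phi=0$. On the torus, STS shows that $\rho$ does not depend on $w$. We combine it with an elementary fact: if $X\ge X'$ and $X$ has the law of $X'+b$, then $\E(X-X')=b$. This follows by integrating $\Pb(X>z)-\Pb(X'>z)$ over $z$. It gives $M_1\le1$.

We also need one result of Dembin, Elboim and Peled (\cite{DEP}, Theorem 1.2). For self-affine disorder in $d\le3$, the massless ground state $v$ in $\{-r,\dots,r\}^d$ with zero boundary values obeys $\Pb(\max|v_x|\ge tr^\zeta)\le Ce^{-ct^\gamma}$.

To include the mass, let $Q$ have side $R\ell$. Let $v$ be the massless ground state in a cube of comparable size containing $Q$, with boundary value $b>0$. Suppose that $v\ge0$, and extend $u=u^Q$ by zero. The optimality of $u$ and $v$, with (\ref{sub}) at $m=0$, gives $\sum[(u\wedge v)_x^2-u_x^2]\ge0$. This forces $u\le v$. Since $v-b$ has the zero-boundary law, and the disorder is symmetric under $u\to-u$,
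\begin{equation}\label{dep}
\Pb\big(\max_Q|u^Q|\ge t(R\ell)^\zeta\big)\le Ce^{-ct^\gamma}.
\end{equation}
This justifies the choice $h\propto\ell^\zeta$.

We begin the proof of Theorem 1 by bounding the heights in terms of local variables. Fix $w$. Let $u^{\pm j}$ be the highest ($+$) or lowest ($-$) ground state in $B^+$ with boundary value $w\pm jh$, for integers $j\ge1$. Set
\begin{equation}
a_B(w)=\sup_{j,\,\pm,\,x\in B}\big[\pm(u^{\pm j}_x-w)/h-j/2\big]_+ .
\end{equation}
This depends only on the disorder in $B^+$. By (\ref{sts}), for each $j$ and each sign the expression in brackets is at most a copy of $Y/h$ minus $j/4$. Hence $\E e^{a_B}\le1+4\sum_je^{-j/4}\le16$. In the self-affine case with $d\le3$, Eq.~(\ref{dep}) also gives $\E e^{ca_B^\gamma}\le C$.

For a ground state on the torus put $z_B=\max_B|u-w|/h$. Comparing it with $u^{\pm j}$, for the smallest $j$ that encloses its values around $B^+$, gives
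\[
z_B\le\tfrac12\max_{|B'-B|\le K_0}z_{B'}+\tfrac12+a_B .
\]
Iterating,
\begin{equation}\label{env}
z_B\le1+2\sum_{B'}2^{-|B-B'|/K_0}a_{B'}(w).
\end{equation}

Let $Y_B=1+\max|u_x|/h$, the maximum being over $x\in B$ and all ground states with $0\le w\le h$. By monotonicity it is controlled by (\ref{env}) at $w=0$ and $w=h$. A sum of $Y_B$ over $q$ distinct blocks is therefore at most $Cq$ plus a linear combination of the $a_{B'}$, with coefficients at most $C$ whose total is at most $Cq$. The $a_{B'}$ split into a bounded number of families of independent variables. Apply H\"older's inequality across the families, and $\E e^{\theta a_B}\le16^\theta$ for $0\le\theta\le1$. This gives $\E\exp(c\sum Y_B)\le e^{Cq}$, and hence
\begin{equation}\label{Ymom}
\E\prod_BY_B^{k_B}\le C^n\prod_Bk_B!\,,\qquad n=\sum_Bk_B .
\end{equation}

Next we bound the $n$-point function of a single avalanche. Let $s_i(B)$ be the part of $S_i/S_*$ that lies in $B$. Take blocks $B_1,\dots,B_n$, in which $B$ occurs $k_B$ times. We claim that, if $p\ge2$ of them are at mutual distances at least $r\ge1$,
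\begin{equation}\label{npoint}
\E\sum_{0\le w_i<h}\ \prod_{j=1}^ns_i(B_j)\le C^ne^{-cpr}\prod_Bk_B!\,.
\end{equation}
Without the factor $e^{-cpr}$, the bound holds for all choices of blocks.

For an interval $[w,w']\subset[0,h]$, let $D_B=S_*^{-1}\sum_{x\in B}[u_x^+(w')-u_x^-(w)]$. The avalanches in this interval contribute at most $\prod_jD_{B_j}$ to the sum, and $D_B\le2Y_B$. Taking the whole interval and using (\ref{Ymom}) proves the bound without $e^{-cpr}$. This also covers bounded $r$, since $p\le n$.

For large $r$, surround each of the $p$ blocks by the cube $Q$ of blocks within distance $r/4$ of it. Let $\hat Y$ be the sum of the $Y_{B'}$ over the blocks in or adjacent to $Q$. These $p$ sets are disjoint, and each has at most $r^d$ blocks. By (\ref{psi}) we can choose $\eta\le Ce^{-cr}$, with $1/\eta$ an integer, such that $\psi_Q\le\eta$ on the central block $B$. Cut $[0,h]$ into $1/\eta$ intervals $[w,w+\eta h]$, and consider one of them.

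For $b\ge1$, let $v^\pm$ be the highest ground states in $Q$ with spring position $w\pm\eta h$ and boundary value $w\pm(\eta+b)h$. Put $X(b)=S_*^{-1}\sum_{x\in B}(v_x^+-v_x^-)\ge0$. By (\ref{sts}) and the fact stated after it, $\E X(b)\le2\eta+2b\eta\le4b\eta$. Thus
\[
X^*=\sum_{j\ge0}4^{-j}X(2^j)\quad\text{has}\quad\E X^*\le8\eta .
\]
The $p$ variables $X^*$ are independent. Order preservation gives $D_B\le X(b)$ whenever $b\ge\hat Y$, so $D_B\le4\hat Y^2X^*$. Combined with $D_B\le2Y_B$, this yields
\[
D_B\le4Y_B\hat Y^2(X^*)^{3/4}.
\]

Use this bound once for each of the $p$ blocks, and $D_B\le2Y_B$ for all other factors. Apply H\"older's inequality with exponents $8$, $8$ and $4/3$ to the products of the $Y_B$, of the $\hat Y^2$ and of the $(X^*)^{3/4}$. With (\ref{Ymom}) and $(8k)!\le8^{8k}(k!)^8$ we obtain
\[
\E\prod_jD_{B_j}\le C^nr^{2dp}\eta^{3p/4}\prod_Bk_B!\,.
\]
There are $1/\eta$ intervals, and $3p/4-1\ge p/4$ for $p\ge2$. This proves (\ref{npoint}).

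It remains to sum over positions, in the spirit of the tree-graph bounds of percolation \cite{AN}. Order the $q$ distinct blocks so that each is as far as possible from the set of its predecessors, and call that distance $r_j$, $2\le j\le q$. The first $j$ blocks are at mutual distances at least $r_j$. So (\ref{npoint}) holds with the factor $e^{-cW}$, where $W=\max_jjr_j$, and $W=0$ if $q=1$. Now $\prod r_j\le W^{q-1}/q!\le C^qe^{cW/(d+1)}$, which means
\[
e^{-cW}\le C^q\prod_{j=2}^qr_j^{-d-1}.
\]
The $r_j$ are the edge lengths of a tree spanning the $q$ blocks. There are at most $4^q$ rooted planar trees and $\cN$ positions of the root, and $|y|^{-d-1}$ is summable over nonzero edge vectors $y$. The sum of $e^{-cW}$ over all sets of $q$ blocks is thus at most $\cN C^q$.

Each set has at most $2^n$ choices of multiplicities, and each choice has $n!/\prod k_B!$ orderings. Therefore
\[
\E\sum_{0\le w_i<h}(S_i/S_*)^n\le\cN C^nn!\,.
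\]
Since $hL^d=\cN S_*$ and $M_1\le1$, this is the moment bound in (\ref{thm1}). For $\lambda=1/(2CS_*)$ it gives $\sum_{n\ge1}\lambda^{n-1}M_n/(n-1)!\le4$, and Markov's inequality completes the proof of Theorem 1.

The upper bound of Theorem 2 follows from Theorem 1 when $s\le C\cN$. For larger $s$, let $D=\sum_BD_B$ for the interval $[0,h]$. By (\ref{env}), $D\le C\cN+C\sum_B[a_B(0)+a_B(h)]$. Using $(\sum a_B)^\gamma\le\cN^{\gamma-1}\sum a_B^\gamma$ and the independent families again, we get $\E\exp(c\cN^{1-\gamma}D^\gamma)\le e^{C\cN}$. Hence, for $s/\cN$ large enough,
\[
\Pi(sS_*)\le\cN^{-1}\E[D;\,D>s]\le Ce^{-cs^\gamma/\cN^{\gamma-1}} .
\]

We turn to the lower bound, for self-affine disorder in $d\le3$. We will find constants $g,K,t_0$ such that
\begin{equation}\label{goal}
\Pi(sS_*)\ge g\,e^{-CNt^\gamma}\quad\text{for}\quad s<gNt ,
\end{equation}
whenever $t\ge t_0$ and $1\le N\le N_{\max}=\lfloor L/K\ell\rfloor^d$. This implies the lower bound in (\ref{thm2}). If $s<gt_0N_{\max}$, take $t=t_0$ and $N=\lfloor s/gt_0\rfloor+1$. Otherwise take $N=N_{\max}$ and $t=2s/gN$.

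The plan is to add a double well to the potential in $N$ blocks, tune the wells so that they switch together, and bound the cost of this change. The scales of height, force and energy are
\[
A=th,\qquad\beta=m^2A,\qquad E_0=\beta A\ell^d .
\]
We write $F(\phi)=-\min_u\cH[u;\phi]$. This function is convex, and every ground state is a subgradient.

The first step is to show that the response to forces of order $\beta$ is almost linear, for all such forces at once.

\textbf{Lemma.} \emph{Fix $\omega>0$ and an integer $R$. Let $Q$ have side $R\ell$ and zero boundary values. With probability tending to one as $t\to\infty$, uniformly in $m$, every ground state for every force $|\phi|\le2\beta$ obeys}
\begin{equation}\label{LRQ}
\|u-G_Q\phi\|_1\le\omega A\ell^d .
\end{equation}

The proof uses Gaussian concentration scale by scale, as do \cite{DEP,OPW}. Within it, constants may depend on $R$, and all events have probability tending to one. Define $\kappa$ by $A^{2H}\ell^d=\kappa^2E_0^2$. Then $\kappa^2\le Ct^{-\gamma}\to0$. STS gives, for any $\phi$,
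\begin{equation}\label{meanF}
\E F(\phi)=\E F(0)+\tfrac12\phi\cdot G_Q\phi .
\end{equation}
For $|\phi|\le3\beta$, the Gaussian Poincar\'e inequality \cite{Bogachev}, with (\ref{sts}) and (\ref{dep}), gives
\begin{equation}\label{varF}
{\rm Var}\,F(\phi)\le\E\sum_x|u_x|^{2H}\le C\kappa^2E_0^2 .
\end{equation}
By comparison with the forces $\pm3\beta$, we may assume that all ground states with $|\phi|\le3\beta$ obey $|u|\le4A$. We may also assume $|F(0)-\E F(0)|\le E_0$. Comparing energies with a ground state at zero force, all these ground states then satisfy
\begin{equation}\label{excess}
\cH[u;0]\le-\E F(0)+CE_0 .
\end{equation}

Let $P_k$ average over the dyadic cubes of side $2^{-k}\ell$, with $P_k=1$ once $2^k\ge\ell$. If $P_k\chi=0$, the Poincar\'e inequality in these cubes gives
\begin{equation}\label{poinc}
\chi\cdot G_Q\chi\le C4^{-k}\ell^2\|\chi\|_2^2 .
\end{equation}
Let $\chi=(P_{k+1}-P_k)\sigma$, where $\sigma=\pm1$ is constant on the cubes of level $k+1$. There are at most $\exp(C2^{kd})$ such $\chi$. Set $\beta_k=2^{k(1+d/4)}\beta$, and define $\tilde F\le F$ like $F$, but with the constraint $|u|\le4A$. By (\ref{meanF}) and (\ref{poinc}),
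\[
\E\tilde F(\beta_k\chi)\le\E F(0)+C2^{kd/2}E_0 .
\]
Now $\tilde F$ is the supremum of a Gaussian process with variances at most $C\kappa^2E_0^2$. It exceeds its mean by $2^{kd/2}E_0$ with probability at most $\exp(-c2^{kd}/\kappa^2)$ \cite{Bogachev}. By a union bound we may assume that this happens for no $k$ and no $\chi$. Then (\ref{excess}) gives
\[
\beta_k\chi\cdot u\le\tilde F(\beta_k\chi)+\cH[u;0]\le C2^{kd/2}E_0 .
\]
Choose $\sigma$ to be the sign of $(P_{k+1}-P_k)u$, so that $\chi\cdot u=\|(P_{k+1}-P_k)u\|_1$. The resulting bounds are summable over scales because $d<4$:
\begin{equation}\label{fine}
\|u-P_ku\|_1\le C\theta_kA\ell^d,\qquad\theta_k=2^{-k(1-d/4)} .
\end{equation}

Fix $k$. For $|\phi|\le3\beta$, let $\hat\phi$ be $P_k\phi$ rounded towards zero to a multiple of $2^{-k}\beta$. By convexity, (\ref{fine}) and $|u|\le4A$, replacing $\phi$ by $\hat\phi$ changes $F$ by at most $C\theta_kE_0$. By (\ref{poinc}), the same holds for $\phi\cdot G_Q\phi$. The number of possible $\hat\phi$ is bounded in terms of $k$ and $R$. Applying Chebyshev's inequality and (\ref{varF}) to each of them, we may assume
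\[
\sup_{|\phi|\le3\beta}\big|F(\phi)-\E F(0)-\tfrac12\phi\cdot G_Q\phi\big|\le C\theta_kE_0 .
\]
Finally let $u$ be a ground state for $|\phi|\le2\beta$, and put $\chi=\theta_k^{1/2}\beta\,{\rm sign}(u-G_Q\phi)$. From $\chi\cdot u\le F(\phi+\chi)-F(\phi)$ we get $\|u-G_Q\phi\|_1\le C\theta_k^{1/2}A\ell^d$. Taking $k$ large proves the Lemma.

The second step transfers the Lemma to the torus. Choose $N$ blocks $B_1,\dots,B_N$, called \emph{cells}, along a self-avoiding path in a cubic sublattice with a spacing of $K$ blocks. The kernel $\hat G=m^2G$ is positive and symmetric, and its rows sum to one. Its random-walk representation gives the usual bounds
\begin{align*}
\hat G_{xy}&\ge c_K\ell^{-d}&&\text{if }|x-y|\le(K+1)\ell,\\
\hat G_{xy}&\le C\ell^{-d}e^{-c|x-y|/\ell}&&\text{if }|x-y|\ge\ell .
\end{align*}
So we can fix positive constants $g\le1$, then $K$, then $J\le g^2/100$, depending only on $d$, such that:

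(i) $\hat G_{xy}\ge g\ell^{-d}$ for $x,y$ in the same cell;

(ii) for $x$ in a cell, the sum of $\hat G_{xy}$ over $y$ in all other cells is at most $g^2/100$;

(iii) $\hat G_{xy}\ge J\ell^{-d}$ for $x,y$ in consecutive cells.

Let $\omega=\omega(d)$ be a small constant, fixed below. Let $\mathcal E$ be the event that every ground state on the torus, for every force $|\phi|\le2\beta$, satisfies on every cell
\begin{equation}\label{LR}
|u_x|\le3A,\qquad\sum_{x\in B_k}|u_x-(G\phi)_x|\le\omega A\ell^d .
\end{equation}
We claim that $\Pb(\mathcal E)\ge e^{-N}$ for $t\ge t_0$.

Surround each cell by a concentric cube $Q$ of side $R\ell$, with $R$ odd and so large that $\psi_Q\le\omega/18$ on the cell. Impose two kinds of local conditions. First, for every block $B$ and both signs, require
\[
a_B(\pm2A)\le c_Rt\,[1+{\rm dist}(B,{\rm cells})] .
\]
For small $c_R$ and $t\ge2$, Eq.~(\ref{env}) and monotonicity then give $|u|\le3A$ in each $Q$ and on its boundary. Second, require (\ref{LRQ}) with $\omega/4$ for $u\mp3A\psi_Q$, in each $Q$ with boundary value $\pm3A$. The Lemma applies to these problems by STS.

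A ground state on the torus lies between the extreme solutions of these two problems, and $|G\phi-G_Q\phi|\le2A\psi_Q$. So the local conditions imply $\mathcal E$. Each condition is independent of all but a bounded number of the others. For large $t$ their failure probabilities $\pi_j$ are uniformly small, and $\sum\pi_j\le N/4$. The Lov\'asz local lemma \cite{LLL}, with weights $2\pi_j$, gives $\Pb(\mathcal E)\ge\prod(1-2\pi_j)\ge e^{-N}$.

The third step introduces the double wells. It is deterministic, for a fixed disorder in $\mathcal E$. On each site of cell $k$ add the potential $-\beta(|u_x|+\xi_ku_x)$. We restrict attention to $|\xi_k|\le g/8$ and $|w|\le gA/8$. Since $|u|=\max_{\sigma=\pm1}\sigma u$, the new minimal energy is $-\max_\sigma F(\phi)$, where
\[
\phi=\beta(\sigma+\xi)+m^2w .
\]
Here $\sigma_x=\pm1$ and $\xi_x=\xi_k$ on cell $k$, and both vanish outside the cells.

Suppose that $\sigma$ is flipped from $-1$ to $+1$ on a subset $T$ of one cell. Let $\phi^0$ be the force with $\sigma=0$ on $T$. Integrating (\ref{LR}) along the segment between the two forces gives
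\begin{equation}\label{flip}
\Big|\frac{\Delta F}{2E_0}-\ell^{-d}\sum_{x\in T}(\hat G\phi^0/\beta)_x\Big|\le\omega .
\end{equation}

For $I\subset\{1,\dots,N\}$, put $\nu_k=+1$ if $k\in I$ and $\nu_k=-1$ otherwise. Call a site of cell $k$ \emph{wrong} if $\sigma_x\ne\nu_k$. Say that $\sigma$ is in class $I$ if at most half of each cell is wrong. Every $\sigma$ is in some class. Let $\Psi(I)$ be the maximum of $F/2E_0$ over class $I$.

In a maximizer, correct the set $T$ of wrong sites of one cell. By (i), (ii) and (\ref{flip}), $F/2E_0$ grows by at least
\[
\frac{|T|}{\ell^d}\Big(\frac g2-\frac{g^2}{100}-\frac g8-\frac g8\Big)-\omega .
\]
This cannot be positive, so the wrong fraction of each cell is at most $5\omega/g$. We require $5\omega/g\le1/4$. This has two consequences for the gain
\[
\mu_k(I)=\Psi(I\cup\{k\})-\Psi(I),\qquad k\notin I .
\]

The first consequence is exact. If $\sigma,\sigma'$ are maximizers for $(I,\xi,w)$ and $(I',\xi',w')$, then $\sigma\vee\sigma'$ is in class $I\cup I'$ and $\sigma\wedge\sigma'$ is in class $I\cap I'$. Apply (\ref{sub}) to the corresponding ground states, and the rearrangement inequality to the terms $\sigma u$, $\xi u$ and $wu$. This gives
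\begin{multline*}
\Psi(I;\xi,w)+\Psi(I';\xi',w')\\
\le\Psi(I\cup I';\xi\vee\xi',w\vee w')\\
+\Psi(I\cap I';\xi\wedge\xi',w\wedge w').
\end{multline*}
Hence \emph{$\mu_k(I)$ is nondecreasing in $I$, in each $\xi_j$, and in $w$.}

The second consequence is approximate. With $\Gamma_{kj}=\ell^{-d}\sum_{x\in B_k,\,y\in B_j}\hat G_{xy}$,
\begin{equation}\label{gain}
\Big|\mu_k(I)-\sum_{j\ne k}\Gamma_{kj}\nu_j-\sum_j\Gamma_{kj}\xi_j-\frac wA\Big|\le C\omega .
\end{equation}
To bound $\mu_k$ from below, take a maximizer for $I$, set $\sigma=+1$ on all of $B_k$, and use (\ref{flip}). To bound it from above, take a maximizer for $I\cup\{k\}$ and set $\sigma=-1$ on $B_k$. The wrong sites in $B_k$ contribute at most $C\omega$, because $\hat G$ is symmetric with unit row sums. Those in the other cells contribute at most $C\omega$ in total, by the decay of $\hat G$. We take $\omega$ so small that the right side of (\ref{gain}) is at most $J/4$.

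The fourth step tunes the wells. The errors in (\ref{gain}) add up along the chain, so this must be done with the exact energies. Write $[k]=\{1,\dots,k\}$, and define
\begin{align*}
y_k&=\Psi(\emptyset)-\Psi([k]),\\
\mu_k&=\mu_k([k-1])=y_{k-1}-y_k ,
\end{align*}
with $y_0=0$. Suppose that, at some $\xi$ and $w$,
\begin{equation}\label{window}
y_N=0,\qquad0\le y_k\le J\quad(1\le k<N).
\end{equation}
By (\ref{gain}) and (iii), $\mu_k([k-2])\le\mu_k-J$ for $k\ge2$. Build any set $I$ by adding its elements in increasing order. By monotonicity, adding $k$ gains at most $\mu_k$. If $k>1$ and $k-1\notin I$, it gains at most $\mu_k-J$. A maximal run $\{a,\dots,b\}$ of $I$ therefore gains at most
\[
y_{a-1}-y_b-J\,\mathbf 1_{a>1}\le0 .
\]
Thus $\Psi(I)\le\Psi(\emptyset)=\Psi([N])$ for all $I$. The classes $\emptyset$ and $[N]$ both yield ground states of the modified problem, at the same $w$. By (\ref{LR}) and (i), these two states differ on each cell by a volume of at least $(2g-C\omega)A\ell^d$. This exceeds $gA\ell^d$ for small $\omega$, which is our last condition on $\omega$.

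We now show that (\ref{window}) is reached for a set of $\xi$ of volume at least $(J/6)^N$. It suffices that, at $w=0$,
\begin{equation}\label{target}
(y_1,\dots,y_N)\in[J/2,J]^{N-1}\times[0,J/2].
\end{equation}
Indeed, as $w$ grows each $\mu_k$ is nondecreasing, so each $y_k$ falls by no more than $y_N$ does. By (\ref{gain}), $y_N$ has fallen by more than $J/2$ when $w=gA/8$. It therefore vanishes at some earlier $w$, and there (\ref{window}) holds.

Consider the map $\xi\mapsto(\mu_1,\dots,\mu_N)$ at $w=0$. On the faces $\xi_k=\pm g/8$, Eq.~(\ref{gain}) with (i) and (ii) gives
\[
\pm\mu_k\ge\frac{g^2}8-\frac98\,\frac{g^2}{100}-\frac J4>J .
\]
By the Poincar\'e--Miranda theorem \cite{Miranda}, the $N$-dimensional intermediate value theorem, the image of the map contains $[-J,J]^N$. Condition (\ref{target}) describes a subset of that cube of volume $(J/2)^N$.

Since $|u|\le3A$ on the cells, each $\Psi(I)$ is Lipschitz in $\xi_j$ with constant $3/2$. The Jacobian $\partial\mu_k/\partial\xi_j$ has nonnegative entries. Its column sums are at most $3$, because $\sum_k\mu_k=\Psi([N])-\Psi(\emptyset)$. Its determinant is thus at most $3^N$ in modulus. By the area formula, the $\xi$ obeying (\ref{target}) fill a volume of at least $(J/6)^N$.

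The last step is to pay for the wells. On cell $k$, let $U^\xi_x(z)=-\beta(|z|+\xi_kz)$ for $|z|\le3A$. Continue it linearly to zero at $|z|=6A$, and by zero beyond. Set $U^\xi=0$ outside the cells. This truncation only raises the added potential, and by (\ref{LR}) it does not change the energy of our two ground states. They are therefore ground states of (\ref{H}) for the disorder $V+U^\xi$.

Let $\mathcal A$ be the event that some avalanche with $0\le w_i<A$ moves each cell by a volume of at least $gA\ell^d$. Draw $\xi$ uniformly from $[-g/8,g/8]^N$, independently of $V$. We have shown that
\[
\Pb(V+U^\xi\in\mathcal A)\ge e^{-N}(J/6)^N .
\]
For fixed $\xi$, the Cameron--Martin formula \cite{Bogachev} and the Cauchy--Schwarz inequality give
\[
\Pb(V+U^\xi\in\mathcal A)^2\le\Pb(V\in\mathcal A)\,e^{\|U^\xi\|^2}.
\]
For RF disorder, $\|U\|^2=\sum_x\int U_x'(z)^2dz$. For general $H$ it is a constant times $\sum_x\int|k|^{1+2H}|\hat U_x(k)|^2dk$, where $\hat U_x$ is the Fourier transform. This converges for our piecewise linear $U_x$, as $H<1$. Rescaling $z$ by $A$ gives
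\[
\|U^\xi\|^2\le CN\ell^d\beta^2A^{2-2H}=CN\ell^dm^4A^\gamma\le CNt^\gamma .
\]
The mass has dropped out because $\gamma\zeta=4-d$. Averaging over $\xi$, we find $\Pb(\mathcal A)\ge e^{-CNt^\gamma}$.

By translation invariance, $A\ell^d\,\Pi(S)$ is the mean volume swept inside $B_1$, for $0\le w<A$, by avalanches larger than $S$. On $\mathcal A$ this volume is at least $gA\ell^d$ whenever $S<gNtS_*$. This proves (\ref{goal}), and with it Theorem 2.

At fixed $m$ the lower bound extends further. The Lemma then holds for any disorder in any dimension. Indeed, with $v=G_Q\phi$, a ground state obeys $\frac{m^2}2\|u-v\|_2^2\le\sum_x[V_x(v_x)-V_x(u_x)]$, and $V=o(u^2)$ gives $\|u-v\|_2=o(A)$ uniformly in $\phi$. The remaining steps need only Gaussian disorder with $h<\infty$ and $\|U^\xi_x\|$ bounded in $\xi$. This includes RF disorder in $d\ge4$. It also includes RB disorder with correlator $e^{-|u-u'|}$ in all $d\ge1$, for which the Cameron--Martin norm is the Sobolev $H^1$ norm. In these cases $\Pi(S)\ge ce^{-CS}$ for $S\le cL^d$, with constants that now depend on $m$. With Theorem 1, the tail is again exponential.

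To conclude, the cutoff exponent of static avalanches is $\delta=1$ for RF and all self-affine disorder in $d=1,2,3$, including the scaling limit. This does not conflict with the $\epsilon$ expansion at fixed $s$. That calculation produces a term of order $\epsilon\,s\ln s$ in $\ln P$. Writing it as the power $s^\delta$ in (\ref{oneloop}) assumes that the logarithm exponentiates, and it is this extrapolation to large $s$ that Theorem 2 excludes. We have determined the decay rate only up to constant factors. Its value, the algebraic prefactor of the tail, and a lower bound uniform in $m$ for the RB and RP classes are not obtained here.

\end{document}
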